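\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[numbers,sort&compress]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A Short Proof of the Parity Law for Locating Closely Spaced Point Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wen, Lu, Jiang and Chui on the
minimum mean-square error of locating $K$ clustered sources with
independent uniform phases. By that theorem, an even number of sources has
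a range of noise levels in which the risk is linear in the noise standard
deviation, and an odd number does not. The upper bound follows from one
exact phase average, which holds at every scale. The true cluster scale
gives the low-noise risk, and a larger auxiliary scale gives the linear
range. The lower bound translates one node in a single chart of real
moments. Its linear range comes from a sign change and the intermediate
value theorem. The proof covers every $K\ge2$ and every noise level, with
the original estimator and the original uniformity of the constants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{R}{esolving} a cluster of point sources from noisy samples
of their superposition is the central problem of super-resolution
\citep{donoho1992,batenkov2021}. With complex coefficients, the attainable
accuracy depends strongly on the relative phases
\citep{swingler1993,he2026}. It is therefore natural to draw the phases at
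random and ask for the best average accuracy.

\citet{wen2026} recently answered this question. Let $K$ sources form a
cluster of scale $\eps$, and let $\zeta_n$ be the effective noise level.
Under independent uniform phases, the minimum mean-square error of each
location has the order
\begin{equation}
\label{eq:Psi}
 \Psi_K(\eps,\zeta_n)=
 \begin{cases}
 \min\{\eps^2,\ \zeta_n^2\eps^{-(3K-3)}\},&K\text{ odd},\\
 \min\{\eps^2,\ \zeta_n\eps^{3-3K/2},\ \zeta_n^2\eps^{-(3K-3)}\},&K\text{ even}.
 \end{cases}
\end{equation}
They call this a parity law. Their proof is the only one we know. Two of
its hardest steps concern even $K$.
\begin{itemize}
\item \emph{Bounding the contribution of bad phases.} The middle term
of~\eqref{eq:Psi} needs a second phase average, in addition to the one
that gives the last term. In \citep{wen2026} it is computed with the area
formula on a sphere of complex polynomials.
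\item \emph{Finding enough hard configurations.} The lower bound needs
pairs of configurations that are hard to distinguish and carry enough
prior mass. In \citep{wen2026} they come from a normal form near the
hypersurface on which the information degenerates.
\end{itemize}

\paragraph{Main contributions}
We prove the parity law (Theorem~\ref{thm:main}) without either
construction.
\begin{enumerate}
\item We show that the second phase average is unnecessary. The first one
holds at every scale $h\le1$, and $h$ need not equal $\eps$. Optimizing
over $h$ gives the middle term of~\eqref{eq:Psi}
(Section~\ref{sec:upper}).
\item We obtain the lower bound for both parities from one chart, made of
$3K-1$ real moments and the target node. For even $K$ the only further
input is that one derivative takes both signs (Lemma~\ref{lem:chart}).
\item We compute the remaining phase average exactly, using the Szeg\H{o}
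kernel in place of truncated Vandermonde columns
(Lemma~\ref{lem:average}).
\end{enumerate}
The theorem and the estimator are due to \citet{wen2026}, as are several
steps of the proof, which Section~\ref{sec:comparison} identifies. No
result of that paper is assumed.

\paragraph{Organization}
Section~\ref{sec:model} sets up the problem, Section~\ref{sec:results}
states the theorem and compares the two proofs, and
Section~\ref{sec:related} credits earlier work.
Section~\ref{sec:analysis} derives the theorem from four lemmas, two of
which are proved in the appendices. Section~\ref{sec:discussion} comments
on the scope of the method.

\paragraph{Notation}
The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means
$A\lesssim B\lesssim A$. The permitted dependence of $C$ is given in
Theorem~\ref{thm:main}. We use $|b|$ for the Euclidean norm of a vector.
Moment and polynomial indices start at zero. The main symbols are listed
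in Table~\ref{tab:notation}.

\begin{table}[t]
\centering
\caption{Main Symbols}
\label{tab:notation}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$s_k$, $c_k=a_ke^{i\varphi_k}$ & normalized nodes, complex coefficients\\
$\eps$, $\zeta_n=\sigma/\sqrt n$ & cluster scale, effective noise level\\
$m_l=\sum_kc_ks_k^l$ & moments of a configuration\\
$L=\lfloor(3K-1)/2\rfloor$ & critical moment order\\
$\lambda=\zeta_n\eps^{-L}$ & normalized noise level\\
$h$ & auxiliary scale in the upper bound\\
$d$, $t$ & step and tolerance in the lower bound\\
\bottomrule
\end{tabular}
\end{table}

\section{Problem Formulation}
\label{sec:model}
This section recalls the setting of \citep[Section~II]{wen2026}.

\subsection{Observation Model}
Fix $K\ge2$, a center $\tau_0$, a scale $\eps>0$, a response $\psi$ and
sampling points $w_1,\ldots,w_n$, all known. A configuration is a pair
$x=(s,c)\in\mathbb R^K\times\mathbb C^K$ with $c_k=a_ke^{i\varphi_k}$ and
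$a_k>0$. Its sources lie at $\tau_k=\tau_0+\eps s_k$. The data are
\[
 Y=\mu_x+\eta\in\mathbb C^n,\qquad
 \mu_x=\sum_{k=1}^Kc_k\psi(\cdot,\tau_0+\eps s_k),
\]
where a function of $w$ is identified with its vector of samples. The
entries of $\eta$ are independent $\mathcal{CN}(0,\sigma^2)$ variables,
independent of $x$. We equip $\mathbb C^n$ with the norm
$\|v\|_n^2=n^{-1}\sum_p|v_p|^2$ and put $\zeta_n=\sigma/\sqrt n$.

\subsection{Cluster Class, Prior, and Bayes Risk}
Given a compact interval $\mathcal S_0$, a gap $\rho>0$ and bounds
$0<\underline a<1<\overline a$, let
\[
 \mathcal X_K=\{(s,c):\ s_k\in\mathcal S_0,\ s_{k+1}-s_k\ge\rho,\
 \underline a\le|c_k|\le\overline a\}.
\]
This class is known and has nonempty interior. Put
$T=\max\{1,\max_{u\in\mathcal S_0}|u|\}$. A prior $\pi$ on $\mathcal X_K$
has \emph{uniform phases} if $\varphi_1,\ldots,\varphi_K$ are independent,
uniform on the circle, and independent of $(s,a)$.

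\begin{definition}[Bayes risk]
For $1\le j\le K$, let
$R_{\pi,j}(\eps,\zeta_n)=\inf\E|\widehat\tau_j(Y)-\tau_j|^2$. The
expectation is over $x\sim\pi$ and $\eta$, and the infimum is over all
measurable functions of $Y$.
\end{definition}

\subsection{Response Condition}
Let $g_l=\partial_\tau^l\psi(\cdot,\tau_0)/l!$.

\begin{assumption}[Regular response]
\label{ass:response}
There are positive constants $r_0,A_\psi,\lambda_0$, the same for all
sampling designs considered, such that:
\begin{enumerate}
\item for $|\tau-\tau_0|<r_0$, the map $\tau\mapsto\psi(\cdot,\tau)$ is
$C^{2K}$, and $\|\partial_\tau^l\psi(\cdot,\tau)\|_n\le A_\psi$ for
$l\le2K$;
\item $\|\sum_{l<2K}\alpha_lg_l\|_n^2\ge\lambda_0|\alpha|^2$ for all
$\alpha\in\mathbb C^{2K}$.
\end{enumerate}
\end{assumption}

\section{Main Results}
\label{sec:results}

\subsection{Uniform Phases}
Write $\Pi$ for the orthogonal projection of $\mathbb C^n$ onto the
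complex span of $g_0,\ldots,g_{2K-1}$. The projected least-squares
estimator is
\begin{equation}
\label{eq:estimator}
 \widehat x=(\widehat s,\widehat c)\in
 \argmin_{y\in\mathcal X_K}\|\Pi(Y-\mu_y)\|_n,\qquad
 \widehat\tau_j=\tau_0+\eps\widehat s_j .
\end{equation}
The class is compact and the objective is jointly continuous, so the
minimizer can be chosen measurably \citep{brown1973}.

\begin{theorem}[Parity law; Theorem~1 of \citep{wen2026}]
\label{thm:main}
Under Assumption~\ref{ass:response} there is $\eps_0>0$ such that the
following hold for all $j\le K$, $0<\eps\le\eps_0$, $n$ and $\zeta_n>0$.
\begin{enumerate}
\item[(a)] For every prior with uniform phases, whatever the law of
$(s,a)$, the estimator~\eqref{eq:estimator} satisfies
$\E|\widehat\tau_j-\tau_j|^2\lesssim\Psi_K(\eps,\zeta_n)$.
\item[(b)] Suppose also that $(s,a)$ has a density $f$ with
$f\ge c_f>0$ almost everywhere on a closed ball $U$ in the interior of
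the node--modulus class. Then
$R_{\pi,j}(\eps,\zeta_n)\gtrsim\Psi_K(\eps,\zeta_n)$.
\end{enumerate}
The threshold $\eps_0$ and the constant in~(a) are determined by
$K,\mathcal S_0,\rho,\underline a,\overline a,r_0,A_\psi,\lambda_0$. The
constant in~(b) is determined by these together with $U$ and $c_f$.
\end{theorem}
\begin{proof}See Sections~\ref{sec:upper} and~\ref{sec:lower}.\end{proof}

\subsubsection{A Normalized Form}
Put $L=\lfloor(3K-1)/2\rfloor=K+\lceil K/2\rceil-1$ and
$\lambda=\zeta_n\eps^{-L}$. Then
\begin{equation}
\label{eq:normalized}
 \eps^{-2}\Psi_K(\eps,\zeta_n)=
 \begin{cases}
 \min\{1,\lambda^2\},&K\text{ odd},\\
 \min\{1,\lambda,\lambda^2/\eps\},&K\text{ even}.
 \end{cases}
\end{equation}
The order $L$ comes from counting. A configuration has $3K$ real
parameters, and the $3K$th entry of the list
$\Ree m_0,\Imm m_0,\Ree m_1,\Imm m_1,\ldots$ belongs to the moment $m_L$.
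For even $K$ the proof gives
\[
 \min\{t,\lambda^2/t\}\ \lesssim\ \eps^{-2}R_{\pi,j}\ \lesssim\
 h+\lambda^2/h\qquad\text{for all }t,h\in[\eps,1].
\]
The linear range is the range in which $t=h=\lambda$ is allowed.

\subsubsection{Dependent and Nonuniform Phase Laws}
Call an interior point of $\mathcal X_K$ a \emph{reference configuration}
for $j$ if $c_k=a_k$ for $k\in A\cup\{j\}$ and $c_k=ia_k$ for $k\in B$,
where $A$ and $B$ partition $\{k:k\ne j\}$ and
\begin{equation}
\label{eq:AB}
 |A|=\lfloor K/2\rfloor,\qquad |B|=\lceil K/2\rceil-1 .
\end{equation}

\begin{proposition}[Bounded phase densities; Proposition~1 of \citep{wen2026}]
\label{prop:bounded}
Given $(s,a)$, let the phases have a density at most $M_0$ relative to
the uniform law. Let the joint density of $(s,a,\varphi)$ be at least
$c_0>0$ almost everywhere on a neighborhood $\mathcal N$ of a reference
configuration for $j$. Then both bounds of Theorem~\ref{thm:main} hold
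for this $j$, with constants that may also depend on $M_0$, $c_0$ and
$\mathcal N$.
\end{proposition}
\begin{proof}
The prior is at most $M_0$ times a prior with uniform phases, so
Theorem~\ref{thm:main}(a) gives the upper bound. The argument of
Section~\ref{sec:lower} uses only a lower bound on the density in
$\mathcal N$.
\end{proof}

\subsection{Comparisons With Prior Works}
\label{sec:comparison}
We compare the proof with that of \citep{wen2026}. Lemma and appendix
numbers inside citations refer to that paper.
\begin{itemize}
\item \emph{Steps that we keep.} Lemma~\ref{lem:moments} is
\citep[Lemma~8]{wen2026}. Lemma~\ref{lem:annihilate} is a global form of
the annihilation argument in \citep[Appendix~A]{wen2026}. Averaging over
one phase and computing a determinant by two Schur complements is the
method of \citep[Lemma~7(1)]{wen2026}. The reference configurations, and
two-point testing along curves with fixed low moments, are also taken
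from there.
\item \emph{The upper bound.} The auxiliary scale replaces
\citep[Lemma~7(2)]{wen2026} and the capped ellipse integral. With them go
the area formula, the Gaussian small-ball estimate and the dual
polynomial. The exact kernel identity replaces the perturbation
estimates in \citep[Lemma~7(1)]{wen2026}. The efficient Fisher information
and its two-sided estimate \citep[Lemma~6]{wen2026} are not needed.
\item \emph{The lower bound.} Lemma~\ref{lem:chart} replaces the Prony
coordinates, the affine moment fibers and the transverse chart of
\citep[Lemma~3, Corollary~1 and Lemma~C.1]{wen2026}. We never show that
the degenerate set is a hypersurface or a union of fibers. One step size
is used at each noise level, so no power integral is evaluated.
\end{itemize}
The longer route of \citep{wen2026} yields more than the parity law. It
also treats weighted and singular priors, identifies the risk with a
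capped Cram\'er--Rao bound, and adapts to an unknown center, scale and
source count. We do not reprove those results.

\section{Related Works}
\label{sec:related}
Cram\'er--Rao bounds for close frequencies were studied by
\citet{lee1992}, and their phase average for two sinusoids by
\citet{swingler1993}. For bounded deterministic noise, \citet{he2026}
describe the effect of the relative phase on two-point resolution.
Worst-case error rates for clusters are given in
\citep{batenkov2021,liu2021}.

The use of moments as local coordinates, and of curves with fixed low
moments for lower bounds, goes back to work on Prony varieties
\citep{akinshin2017,goldman2018}. \citet{akinshin2017} treat real
amplitudes and also compare Fourier distances with moment distances.
Testing a moment difference against an annihilating polynomial is the idea
of Prony's method; see \citep{liu2021,wu2020} for related uses.

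The remaining tools are classical. The kernel identity~\eqref{eq:schur}
is one step of the Schur algorithm \citep{kailath1995}. The choice of $h$
is a balance of bias--variance type. The testing step is Le Cam's
two-point method \citep[Chapter~2]{tsybakov2009}, integrated over
translations as in Ziv--Zakai bounds \citep{bell1997}.

\section{Analysis}
\label{sec:analysis}
Lemma~\ref{lem:moments} turns signal distances into moment distances.
Lemmas~\ref{lem:annihilate} and~\ref{lem:average} then give the upper
bound, and Lemma~\ref{lem:chart} gives the lower bound.

\subsection{Key Lemmas}

\subsubsection{From Signals to Moments}
For $x=(s,c)$ and $x'=(s',c')$ in $\mathcal X_K$, and a function $F$ of a
real variable $u$, put
\[
 \Lambda F=\sum_kc_kF(s_k)-\sum_kc_k'F(s_k'),\qquad
 \Delta m_l=\Lambda(u^l),\qquad
 V=\max_{l<2K}\eps^l|\Delta m_l| .
\]

\begin{lemma}[Moment comparison]
\label{lem:moments}
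There is $\eps_0\in(0,1]$ such that, for $\eps\le\eps_0$ and all
$x,x'\in\mathcal X_K$,
\[
 V\lesssim\|\Pi(\mu_x-\mu_{x'})\|_n\le\|\mu_x-\mu_{x'}\|_n\lesssim V .
\]
\end{lemma}
\begin{proof}
Let $\eps\le\min\{1,r_0/(2T)\}$ and
$F(u)=\psi(\cdot,\tau_0+\eps u)-\sum_{l<2K}\eps^lg_lu^l$. Then
\[
 \mu_x-\mu_{x'}=\sum_{l<2K}\eps^l\Delta m_l\,g_l+\Lambda F .
\]
The sum lies in the range of $\Pi$, and its norm is $\asymp V$ by
Assumption~\ref{ass:response}. By Taylor's theorem,
$\|F^{(l)}\|_n\lesssim\eps^{2K}$ on $[-T,T]$ for $l<2K$. A divided
difference of order $l$ is an average of $F^{(l)}/l!$ \citep{deboor2005}.
Hence, by Newton's formula, the polynomial that interpolates $F$ at the
distinct points among $s$ and $s'$ has degree below $2K$ and coefficients
of norm $\lesssim\eps^{2K}$. Replacing $F$ by this polynomial does not
change $\Lambda F$. Thus
$\|\Lambda F\|_n\lesssim\eps^{2K}\max_{l<2K}|\Delta m_l|\le\eps V$, which
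is absorbed when $\eps_0$ is small.
\end{proof}

This is the only restriction on $\eps_0$ in the paper.

\subsubsection{From Moments to a Real Vector}
For $b\in\mathbb R^K$ and $l\ge0$, use the nodes and phases of $x$ to
define
\[
 S_l(b)=\sum_{k=1}^Kb_ke^{i\varphi_k}s_k^l .
\]

\begin{lemma}[Annihilation]
\label{lem:annihilate}
For $\eps\le1$ and $x,x'\in\mathcal X_K$ there is a real vector $b$ with
\[
 \max_k|s_k-s_k'|\lesssim|b|,\qquad
 |S_l(b)|\lesssim\min\{1,\eps^{-K-l}V\}\quad(l<K).
\]
\end{lemma}
\begin{proof}
Let $\omega(u)=\prod_k(u-s_k')$ and $b_k=a_k\omega(s_k)$. The $b_k$ are
real and bounded, so $|S_l(b)|\lesssim1$. Since $\omega$ vanishes at the
nodes of $x'$, we have $S_l(b)=\Lambda(u^l\omega)$. The polynomial
$u^l\omega$ has degree $K+l<2K$ and bounded coefficients, so
$|S_l(b)|\lesssim\eps^{-K-l}V$.

If some $|\omega(s_k)|\ge(\rho/2)^K$, then $|b|\gtrsim1$, and the first
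claim holds because all nodes lie in $[-T,T]$. Otherwise each of the $K$
disjoint intervals $(s_k-\rho/2,s_k+\rho/2)$ contains a root of $\omega$.
Each then contains exactly one root, which is $s_k'$ by the ordering.
Hence $|\omega(s_k)|\ge(\rho/2)^{K-1}|s_k-s_k'|$.
\end{proof}

\subsubsection{One Phase Average at Every Scale}
For $0<h\le1$, let $Z_h=Z_h(s,\varphi)$ be the smallest number such that
\begin{equation}
\label{eq:Z}
 |b|^2\le Z_h\max_{l<K}h^{2l}|S_l(b)|^2\qquad\text{for all }b\in\mathbb R^K .
\end{equation}
It is finite and continuous in $(s,\varphi)$, because the Vandermonde
matrix of the nodes is invertible.

\begin{lemma}[Phase average]
\label{lem:average}
For independent uniform phases, $\E_\varphi Z_h\lesssim h^{1-K}$,
uniformly over admissible nodes and $0<h\le1$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:average}.\end{proof}

\subsubsection{One Chart for Both Parities}
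Identify configurations with points $(s,\Ree c,\Imm c)$ of
$\mathbb R^{3K}$, and let $e$ be the last standard basis vector of
$\mathbb R^{3K}$.

\begin{lemma}[Translations in a moment chart]
\label{lem:chart}
Let $\mathcal N\subset\mathcal X_K$ be a neighborhood of a reference
configuration for $j$. There are $d_0>0$, a ball
$\mathcal B\subset\mathbb R^{3K}$, and a diffeomorphism
$\xi\mapsto x(\xi)$ from $\mathcal B$ onto a subset of $\mathcal N$, with
Jacobian bounded away from zero and $s_j=\xi_{3K}$, that have the
following property. Let $0<d\le d_0$. Let $t=1$ if $K$ is odd, and
$0<t\le1$ if $K$ is even. Then there is a Borel set $E$ with
$E\cup(E+de)\subset\mathcal B$ and $\vol E\gtrsim t$ such that, for
$\xi\in E$, the pair $x(\xi+de),x(\xi)$ satisfies
\begin{equation}
\label{eq:pair}
 \Delta m_l=0\quad(l<L),\qquad |\Delta m_L|\lesssim dt,\qquad
 |\Delta m_l|\lesssim d\quad(L<l<2K).
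\end{equation}
The chart and the constants depend only on $K$, $j$, $\mathcal N$ and the
reference configuration.
\end{lemma}
\begin{proof}See Appendix~\ref{app:chart}.\end{proof}

\subsection{Closing the Two Risk Bounds}

\subsubsection{The Upper Bound}
\label{sec:upper}
Put $\delta=\|\Pi\eta\|_n$. It is independent of $x$, and
$\E\delta^2=2K\zeta_n^2$. The true configuration competes
in~\eqref{eq:estimator}, so
$\|\Pi(\mu_{\widehat x}-\mu_x)\|_n\le2\delta$. By Lemma~\ref{lem:moments},
the pair $x,\widehat x$ has $V\lesssim\delta$. Lemma~\ref{lem:annihilate}
and~\eqref{eq:Z} then give, for every $0<h\le1$,
\[
 |\widehat s_j-s_j|^2\lesssim
 Z_h\sum_{l<K}h^{2l}\min\{1,\delta^2\eps^{-2K-2l}\}.
\]
Since $Z_h$ depends only on $x$, it is independent of $\delta$.
Lemma~\ref{lem:average}, applied conditionally on $(s,a)$, yields
\begin{equation}
\label{eq:master}
 \E|\widehat s_j-s_j|^2\lesssim
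 h^{1-K}\sum_{l<K}h^{2l}\min\{1,\zeta_n^2\eps^{-2K-2l}\},
 \qquad0<h\le1 .
\end{equation}

\emph{The true scale.} For $h=\eps$, the right side is at most
$K\zeta_n^2\eps^{1-3K}$. This equals $K\lambda^2$ for odd $K$ and
$K\lambda^2/\eps$ for even $K$. Also $|\widehat s_j-s_j|\le2T$.
By~\eqref{eq:normalized}, it remains to treat even $K$ with
$\eps\le\lambda\le1$.

\emph{A larger scale.} Let $K$ be even and $\eps\le h\le1$.
In~\eqref{eq:master}, each term with $l\ge K/2$ is at most $h^K$. Each
term with $l\le K/2-1$ is at most
$\zeta_n^2\eps^{-2K}(h/\eps)^{K-2}=\lambda^2h^{K-2}$. Therefore
\[
 \E|\widehat s_j-s_j|^2\lesssim h+\lambda^2/h ,
\]
and $h=\lambda$ gives the bound $\lambda$. Multiplying by $\eps^2$ proves
Theorem~\ref{thm:main}(a).\hfill$\square$

\subsubsection{The Lower Bound}
\label{sec:lower}
Take a reference configuration for $j$ whose nodes and moduli form the
center of $U$, and apply Lemma~\ref{lem:chart} with
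$\mathcal N=\{(s,c):(s,a)\in U\}$. In the coordinates
$(s,\Ree c,\Imm c)$, the prior density on $\mathcal N$ is at least
$c_f/(2\pi\overline a)^K$ almost everywhere. The prior density in $\xi$
is therefore $\gtrsim1$ on $\mathcal B$.

Let $t=1$ for odd $K$ and $t\in[\eps,1]$ for even $K$. Put
$d=d_0\min\{1,\lambda/t\}$, and take the set $E$ of the lemma. For
$\xi\in E$, Lemma~\ref{lem:moments} and~\eqref{eq:pair} give
\[
 D:=\|\mu_{x(\xi+de)}-\mu_{x(\xi)}\|_n
 \lesssim\eps^Ld(t+\eps)\lesssim\eps^L\lambda=\zeta_n .
\]
The two Gaussian densities $p,p'$ of the full data thus satisfy
$\int\min\{p,p'\}=2\Phi\bigl(-D/(\sqrt2\zeta_n)\bigr)\gtrsim1$, where
$\Phi$ is the standard normal distribution function.

Fix any estimator of $\tau_j$, and let $\mathcal R(\xi)$ be its
mean-square error at $x(\xi)$. The two values of $\tau_j$ differ by
$\eps d$, so the two squared errors of any estimate sum to at least
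$\eps^2d^2/2$. Hence
\[
 \mathcal R(\xi)+\mathcal R(\xi+de)
 \ge\frac{\eps^2d^2}{2}\int\min\{p,p'\}\gtrsim\eps^2d^2,\qquad\xi\in E .
\]
Integrating over $E$ gives
$2\int_{\mathcal B}\mathcal R\,d\xi\gtrsim\eps^2d^2t$, because $E$ and
$E+de$ both lie in $\mathcal B$. Consequently
\[
 R_{\pi,j}(\eps,\zeta_n)\gtrsim\eps^2\min\{t,\lambda^2/t\}.
\]
For odd $K$ this is~\eqref{eq:normalized}. For even $K$ take $t=\eps$,
$\lambda$ or $1$ according as $\lambda<\eps$, $\eps\le\lambda\le1$ or
$\lambda>1$. The minimum is then $\lambda^2/\eps$, $\lambda$ or $1$,
respectively. This proves Theorem~\ref{thm:main}(b).\hfill$\square$

\section{Discussion}
\label{sec:discussion}
Both halves of the proof explain the linear range with little geometry.
In the upper bound, the exponent $K-1$ of Lemma~\ref{lem:average} is odd
when $K$ is even. It then lies between two of the even powers
in~\eqref{eq:master}, and these can be balanced. In the lower bound, the
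chart fixes the real part of $m_L$ when $K$ is even. One real increment
remains, and it changes sign.

The method has a limited reach. The sign-change argument bounds the volume
of a sublevel set from below, but it does not locate that set. This
suffices for priors with a positive density near a reference
configuration. It does not by itself give the exponents for the
power-weighted priors of \citep[Theorem~2]{wen2026}, where the position of
the set matters. It would be interesting to know whether those exponents
have an equally short derivation.

\appendices
\numberwithin{equation}{section}

\section{Proof of Lemma~\ref{lem:average}}
\label{app:average}
Put $z_k=hs_k/(2T)\in[-1/2,1/2]$ and $v_k=(1,z_k,z_k^2,\ldots)$. Regard
complex $\ell^2$ as a real Hilbert space, with the real part of the usual
inner product. Then $\langle v_k,v_m\rangle=H_{km}:=1/(1-z_kz_m)$, the
Szeg\H{o} kernel. Let $D_j$ be the distance from $e^{i\varphi_j}v_j$ to
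the real span $\mathcal V_j$ of the vectors $e^{i\varphi_k}v_k$, $k\ne j$.

\emph{1. Reduction to the distances.}
Let $b\in\mathbb R^K$ and $W=\max_{l<K}h^l|S_l(b)|$. The nodes are bounded
and $\rho$-separated, so Vandermonde inversion gives
$|b|\lesssim\max_{l<K}|S_l(b)|\le h^{-K}W$. Entry $l$ of
$\sum_kb_ke^{i\varphi_k}v_k$ is $(h/2T)^lS_l(b)$. Its modulus is at most
$W$ for $l<K$, and at most $K(h/2)^l|b|\lesssim2^{-l}W$ for $l\ge K$. Thus
\[
 |b_j|D_j\le\Bigl\|\sum_kb_ke^{i\varphi_k}v_k\Bigr\|\lesssim W
 \quad\text{for all }j,\qquad\text{and so}\qquad
 Z_h\lesssim\sum_jD_j^{-2}.
\]

\emph{2. A Gram determinant computed twice.}
Fix $j$ and the phases $\varphi_k$, $k\ne j$. The vectors that span
$\mathcal V_j$ have the Gram matrix
$N=(\cos(\varphi_k-\varphi_m)H_{km})_{k,m\ne j}$. It is invertible,
because the $v_k$ are linearly independent over $\mathbb C$. Let $M$ be
the $2\times2$ Gram matrix of the projections of $v_j$ and $iv_j$ onto
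$\mathcal V_j^\perp$. Let $\Gamma$ be the Gram determinant of the $K+1$
vectors $v_j$, $iv_j$ and $e^{i\varphi_k}v_k$, $k\ne j$. Projecting off
$\mathcal V_j$ first gives $\Gamma=\det N\det M$.

Now project off $\mathbb Cv_j$ first. The vectors $v_j,iv_j$ are
orthogonal, each with squared norm $H_{jj}$. The other vectors become
$e^{i\varphi_k}(v_k-H_{kj}v_j/H_{jj})$. Clearing denominators shows that
\begin{equation}
\label{eq:schur}
 H_{km}-\frac{H_{kj}H_{jm}}{H_{jj}}=\beta_kH_{km}\beta_m,\qquad
 \beta_k=\frac{z_k-z_j}{1-z_jz_k}.
\end{equation}
So the projected vectors have the Gram matrix $(\beta_kN_{km}\beta_m)$,
and $\Gamma=H_{jj}^2\det N\prod_{k\ne j}\beta_k^2$. Comparing the two
expressions gives $\sqrt{\det M}=H_{jj}\prod_{k\ne j}|\beta_k|$.

\emph{3. The average.}
We have $D_j^2=q^TMq$ with $q=(\cos\varphi_j,\sin\varphi_j)^T$, and $M$
does not depend on $\varphi_j$. For $\alpha_1,\alpha_2>0$, the mean of
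$(\alpha_1\cos^2\theta+\alpha_2\sin^2\theta)^{-1}$ over the circle is
$(\alpha_1\alpha_2)^{-1/2}$. Diagonalizing $M$ therefore gives
\[
 \E_{\varphi_j}D_j^{-2}=\frac1{\sqrt{\det M}}
 =(1-z_j^2)\prod_{k\ne j}\frac{1-z_jz_k}{|z_k-z_j|}
 \le\Bigl(\frac{5T}{2\rho h}\Bigr)^{K-1}.
\]
Average over the other phases and sum over $j$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:chart}}
\label{app:chart}
Let $x_0$ be the reference configuration, with the sets $A,B$
of~\eqref{eq:AB}. Let $x_\theta$ be obtained from it by replacing
$c_j=a_j$ with $a_je^{i\theta}$. For a real polynomial
$P=\sum_lP_lu^l$, the derivatives of the moments along a tangent vector
$(\dot s,\dot c)$ satisfy
\begin{equation}
\label{eq:tangent}
 \sum_lP_l\dot m_l=\sum_k\{\dot c_kP(s_k)+c_k\dot s_kP'(s_k)\}.
\end{equation}

\emph{1. The chart.}
Let $\xi$ consist of the $3K$ real functions
\[
 \Ree m_l\quad(l<K+|A|),\qquad \Imm m_l\quad(l<K+|B|),\qquad s_j,
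\]
with $s_j$ last. Suppose that $\dot\xi=0$ at $x_0$. Then $\dot s_j=0$, and
the real part of~\eqref{eq:tangent} reads
\[
 \sum_k(\Ree\dot c_k)P(s_k)+\sum_{k\in A}a_k\dot s_kP'(s_k)=0
 \qquad\text{whenever }\deg P<K+|A| .
\]
By Hermite interpolation, the $K+|A|$ values of $P$ and $P'$ in this sum
can be prescribed freely. Hence $\Ree\dot c=0$, and $\dot s_k=0$ for
$k\in A$. The imaginary part gives in the same way $\Imm\dot c=0$, and
$\dot s_k=0$ for $k\in B$.

By the inverse function theorem, $\xi$ is a smooth chart near $x_0$.
Choose an open ball $\mathcal B$ about $\xi(x_0)$ such that the inverse
chart is defined near its closure and maps $\mathcal B$ into $\mathcal N$.
Let $\mathcal B'$ be the concentric ball of half the radius, and let $d_0$
be at most the radius of $\mathcal B'$.

We have $K+|B|=L$, while $K+|A|$ equals $L$ for odd $K$ and $L+1$ for even
$K$. So for $\xi\in\mathcal B'$, translation by $de$ fixes
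$m_0,\ldots,m_{L-1}$. By smoothness it changes each $m_l$, $l<2K$, by
$O(d)$. For odd $K$ the lemma follows with $E=\mathcal B'$. For even $K$
the translation also fixes $\Ree m_L$, and only $G(\xi)=\Imm m_L$ remains
to be controlled.

\emph{2. A sign change.}
Let $K$ be even, and write $\partial=\partial/\partial\xi_{3K}$.
Apply~\eqref{eq:tangent} at $x_\theta$, for small $\theta$, to the tangent
vector $\partial$ and the polynomial
\[
 P(u)=\prod_{k=1}^K(u-s_k)\prod_{k\in B}(u-s_k),
\]
which is monic of degree $L$. The left side is $\dot m_L$, since the lower
moments are fixed. On the right, $P$ vanishes at every node, $P'(s_k)=0$
for $k\in B$, $c_k$ is real for $k\in A$, and $\dot s_j=1$. Taking
imaginary parts gives
\[
 \partial G(\xi(x_\theta))=a_jP'(s_j)\sin\theta,\qquad P'(s_j)\ne0 .
\]
Hence there are $\xi_+,\xi_-\in\mathcal B'$ and $\kappa>0$ such that the
balls of radius $2\kappa$ about $\xi_\pm$ lie in $\mathcal B'$, with
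$\partial G>0$ on the first and $\partial G<0$ on the second. Reduce $d_0$
so that $d_0\le\kappa$.

\emph{3. The volume of the sublevel set.}
For $0<d\le d_0$ and $\xi\in\mathcal B'$, put
\[
 G_d(\xi)=\frac{G(\xi+de)-G(\xi)}d=\int_0^1\partial G(\xi+yde)\,dy,
 \qquad E=\{\xi\in\mathcal B':|G_d(\xi)|\le t\}.
\]
On $E$ we have $|\Delta m_L|\le dt$, so~\eqref{eq:pair} holds. The
integral shows that $G_d$ has a Lipschitz constant $C_1$ independent of
$d$.

Let $v$ be orthogonal to $\xi_+-\xi_-$, with $|v|<\kappa$. The segment
from $\xi_-+v$ to $\xi_++v$ lies in $\mathcal B'$, and $G_d$ has opposite
signs at its ends. So $G_d$ vanishes somewhere on it. The segment
therefore meets $E$ in a set of length at least
$\min\{t/C_1,|\xi_+-\xi_-|\}\gtrsim t$. Integrating over $v$ gives
$\vol E\gtrsim t$.\hfill$\square$

\end{document}
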